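\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Large minimal capillary hypersurfaces]{Uniqueness of large minimal capillary hypersurfaces with and without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\R^{n+1}$ be a complete embedded nonflat minimal hypersurface of finite total curvature. For $n=2$, Eichmair and Koerber have shown that a compact stable minimal capillary surface on $S$ with angle close to $0$ or $\pi$ consists of leaves of canonical foliations at the top and bottom ends. We prove this for every $n\geq2$. We also show that a compact embedded minimal capillary hypersurface whose boundary reaches far into one of the foliated ends consists of leaves, with no assumption on its stability, topology, area, or angle. For the other ends, stability with fixed boundary and an explicit bound on the angle suffice.
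\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq 2$ and let $S\subset\R^{n+1}$ be a connected, properly embedded minimal hypersurface without boundary. We assume that $S$ is not a hyperplane and has finite total curvature, $\int_S|h(S)|^n<\infty$. Let $D$ be either component of $\R^{n+1}\setminus S$. A \emph{minimal capillary hypersurface} with capillary angle $\theta\in[\pi/2,\pi)$ is a compact embedded minimal hypersurface $\Sigma\subset\cl D$ with $\Sigma\cap S=\partial\Sigma$ that bounds a region $\Omega$ of $\cl D$ with constant dihedral angle
$$\alpha=\pi-\theta$$
along $\partial\Sigma$. It need not be connected. Angles below $\pi/2$ are covered by passing to the complementary region; see Appendix \ref{app:cap} for the precise definition.

These hypersurfaces are critical for the free energy $|\Sigma|+\cos\theta\,|\Omega\cap S|$ under compactly supported variations. Since $S$ is minimal, the second variation is
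\begin{equation}\label{Q}
Q(f)=\int_\Sigma\big(|\nabla f|^2-|h|^2f^2\big)+\int_{\partial\Sigma}\kappa\,f^2 .
\end{equation}
Here $h$ is the second fundamental form of $\Sigma$ and $\kappa$ is the mean curvature of $\partial\Sigma$ in $\Sigma$, positive for a round disk. In order of decreasing strength, we call $\Sigma$
\begin{itemize}
\item[$\circ$] \emph{stable} if $Q(f)\geq0$ for all $f$,
\item[$\circ$] \emph{weakly stable} if $Q(f)\geq0$ whenever $\int_{\partial\Sigma}f=0$, and
\item[$\circ$] \emph{stable with fixed boundary} if $Q(f)\geq0$ whenever $f=0$ on $\partial\Sigma$.
\end{itemize}

M.~Eichmair and T.~Koerber have used such surfaces to prove the Penrose inequality in extrinsic geometry \cite{EKP}. In \cite[Theorems 2 and 3]{EK}, they have classified the stable ones for $n=2$ and $\theta$ close to $\pi$. We improve this classification in two ways.
\begin{itemize}
\item[$\circ$] We prove it in every dimension.
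\item[$\circ$] For large $\Sigma$, we remove the stability assumption, except for one configuration. To exclude that one, the weakest of the three notions is enough.
\end{itemize}

\subsection*{Outline of the results}
We write $x=(y,t)\in\R^n\times\R$. After a rotation, the ends $S^1,\dots,S^m$ of $S$ are graphs over the exterior of a ball in $\R^n$, listed from top to bottom. We call $S^1$ \emph{exposed} if $D$ lies above it, and $S^m$ \emph{exposed} if $D$ lies below it. The other ends come in pairs, each of which bounds a \emph{layer} of $D$; see Appendix \ref{app:S}. Constants in the theorems below depend only on $S$.

The first theorem supplies the model solutions. For $n=2$, it is \cite[Theorem 1]{EK}.

\begin{thm}\label{T1}
There is $\theta_0<\pi$ such that each exposed end $S^i$ supports minimal capillary disks $\Sigma^i(\theta)$ with capillary angle $\theta\in(\theta_0,\pi)$ and the following properties.
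\begin{itemize}
\item[$\circ$] They are stable and form a foliation.
\item[$\circ$] Their boundaries lie in $S^i$ and cover it outside a compact set.
\item[$\circ$] As $\theta\nearrow\pi$, $(\sin\theta)^{1/(n-1)}\,\Sigma^i(\theta)$ converges smoothly to a round horizontal disk centered at $0$.
\end{itemize}
\end{thm}

We say that $\Sigma$ is \emph{standard} if $\Sigma=\Sigma^i(\theta)$ for an exposed end $S^i$, or if $S^1$ and $S^m$ are both exposed and $\Sigma=\Sigma^1(\theta)\cup\Sigma^m(\theta)$. Our main result involves no stability.

\begin{thm}\label{T2}
There are $\lambda>1$ and $\delta\in(0,1)$ with the following property. Let $\Sigma$ be a minimal capillary hypersurface with arbitrary capillary angle and let $S^i$ be an end such that
$$r=\max\{|y|:(y,t)\in\partial\Sigma\cap S^i\}\geq\lambda .$$
If $S^i$ is exposed, then $\Sigma$ is standard. If $S^i$ is not exposed, then either $\Sigma$ is standard or some path in $\Sigma\cap\{|y|>\delta r\}$ joins $S^i$ to another end.
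\end{thm}

We call a path in $\Sigma$ between two different ends a \emph{bridge}.

\begin{thm}\label{T3}
There are $\lambda,\,C>1$ and $\theta_1<\pi$ with the following property. Let $\Sigma$ be a minimal capillary hypersurface with $\sin\theta\leq 1/(2n)$ that is weakly stable, or merely stable with fixed boundary. Then $\Sigma$ is standard or $\Sigma\subset B_\lambda(0)$. In the latter case, if $\theta>\theta_1$, then $\Sigma$ is the normal graph over $\cl(\Omega\cap S)$ of a function $u$ with $|u|+|\nabla u|\leq C\sin\theta$.
\end{thm}

\begin{thm}\label{T4}
There is $\theta_2<\pi$ such that every stable minimal capillary hypersurface with capillary angle $\theta>\theta_2$ is standard.
\end{thm}

If $n=2$ and $D$ lies above $S^1$, then $S^m$ is exposed exactly when $m$ is even, and Theorem \ref{T4} is the classification in \cite{EK}.

\begin{rema}\label{sharp}
The exterior of the catenoid in $\R^3$ contains weakly stable minimal capillary annuli of every angle $\theta\in(\pi/2,\pi)$; see Appendix \ref{app:bands}. They stay bounded as $\theta\nearrow\pi$. Thus the second alternative in Theorem \ref{T3} occurs, and Theorem \ref{T4} is false for weakly stable surfaces. They diverge as $\theta\searrow\pi/2$. Thus bridges occur in Theorem \ref{T2}, and Theorem \ref{T3} needs some bound on the angle. We do not claim that $1/(2n)$ is optimal. We leave open whether Theorem \ref{T2} holds without the bridge alternative when $\theta$ is close to $\pi$.
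\end{rema}

\subsection*{Outline of related work}
The proof in \cite{EK} rests on curvature estimates. These use the link between small angles and the one-phase Bernoulli problem established by O.~Chodosh, N.~Edelen, and Chao Li \cite{CEL}, and the flatness of entire stable solutions of that problem in the plane \cite{KW}. Flatness also holds for $n=3,\,4$ \cite{CFFS,FS} but fails for $n\geq7$ \cite{DJS}, so a different method is needed in general. G.~Wang and X.~Zhang \cite{WZ} have developed a regularity theory for stable capillary hypersurfaces in a half-space at a fixed angle and under an area bound. Caiyan Li and C.~Xia \cite{LX} have proved Alexandrov-type rigidity theorems for minimal capillary hypersurfaces on rotational supports. The supports here need not have any symmetry.

\subsection*{Outline of the proofs}
The proofs compare the thickness of $\Omega$ over $S$ with $\alpha$.

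\textbf{Step 1.} Barriers show that a thickness much larger than $\alpha$ spreads along $S$. This is the mechanism behind the Lipschitz estimate of H.~W.~Alt and L.~Caffarelli \cite{AC}; see also \cite{CEL,EK}. We then translate large pieces of $S$ horizontally, in the spirit of the half-space theorem \cite{HM}. This forces $\Sigma$ into the region where it can be compared with the leaves.

\textbf{Step 2.} If $\Sigma$ is large and has no bridge, it rises far above the end somewhere. To obtain a thickness bound, we have to rule out further sheets underneath. We add $\cos\alpha$ times the dry part of the end to $\Sigma$, as in \cite{KT}. The resulting free boundary varifold has multiplicity one near infinity, and hence everywhere in the blowdown. The monotonicity formula of \cite{GJ} and Allard's theorem \cite{Allard} then replace the curvature estimates.

\textbf{Step 3.} To exclude bridges and to describe bounded sequences, we estimate the tilt of $\Sigma$. We use R.~Schoen's inequality \cite{SS} and C.~Bellettini's version of the De Giorgi iteration \cite{Bellettini}; see also \cite{WZ}. The truncated tilt vanishes on $\partial\Sigma$, so stability with fixed boundary suffices, and Hardy's inequality starts the iteration. Bounded sequences are unstable because the distance to $S$ is almost a Jacobi field. This last idea is from \cite{EK}; we make it quantitative with Reilly's formula.

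\section{Propagation of thickness}

The ends $S^i$, their graph functions $\psi^i$ on $\{|y|\geq R_0\}$, and the adjacent regions $E^i$ are described in Appendix \ref{app:S}. When we work on a single end, we reflect so that $D$ lies above it. The conventions for $\Sigma$ and $\Omega$ are in Appendix \ref{app:cap}.

In this section, $\Sigma$ is any minimal capillary hypersurface. We show that lower bounds on the thickness of $\Omega$ spread along $S$. Throughout the paper,
$$q=\tfrac32-n\qquad\text{and}\qquad\mathcal Mf=\Delta f-\frac{\nabla^2f(\nabla f,\nabla f)}{1+|\nabla f|^2}.$$

\begin{lem}\label{sub}
There is $\varepsilon\in(0,1/10)$ depending only on $n$ with the following property. Let $A\subset\R^n$ be a closed annulus centered at $y_0$ on which $\mathcal M\psi=0$ and
\begin{equation}\label{flat}
|\nabla\psi|+|y-y_0|\,|\nabla^2\psi|\leq\varepsilon .
\end{equation}
Let $u=c_1|y-y_0|+c_2$ or $u=c_1|y-y_0|^q+c_2$, where $c_1>0$ and $|\nabla u|\leq\varepsilon$ on $A$. Then $\mathcal M(\psi+u)>0>\mathcal M(\psi-u)$.
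\end{lem}

\begin{proof}
Let $e=|\nabla^2u|+|\nabla u|/|y-y_0|$. In both cases $\Delta u\geq c(n)\,e>0$, while $\mathcal M(\psi\pm u)=\pm\Delta u+O(\varepsilon^2e)$.
\end{proof}

We fix this $\varepsilon$. We use pairs $(\psi,E)$ of two kinds.
\begin{itemize}
\item[$\circ$] $\psi=\psi^i$ and $E=E^i$.
\item[$\circ$] In suitable Euclidean coordinates, $\psi$ is defined on a ball of small radius $s_0$, $S\cap\{|t-\psi|\leq s_0\}$ is the graph of $\psi$, and $E=\{0\leq t-\psi\leq s_0\}\subset\cl D$.
\end{itemize}
In either case, the \emph{thickness} of $\Omega$ is
$$T(y)=\inf\{t-\psi(y):(y,t)\in E\setminus\Omega\}\in[0,\infty].$$

\begin{lem}\label{comparison}
Let $(\psi,E)$ be such a pair and let $A$ and $u$ be as in Lemma \ref{sub}. Assume that $\min_Au=0$ and $|\nabla u|\geq2\alpha$ on $A$. If $T>u$ on the boundary sphere of $A$ where $u$ is largest, then $T>u$ on $A$.
\end{lem}

\begin{proof}
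Otherwise, $t-\psi(y)-u(y)$ has a nonpositive minimum $-\gamma$ on the closed set $(E\setminus\Omega)\cap(A\times\R)$, at $x_1=(y_1,t_1)$ say. The points of $E$ over $A$ that lie below the graph of $\psi+u-\gamma$ belong to $\Omega$. By assumption, $y_1$ is not on the sphere where $u$ is largest.

Suppose that $t_1=\psi(y_1)$. Lift a short segment from $y_1$ in direction $\nabla u(y_1)$ to the graph of $\psi+u-\gamma$. The lift lies in $\cl\Omega$, so $x_1\in\partial\Sigma$. It leaves $S$ at an angle whose sine is at least $|\nabla u(y_1)|/2>\sin\alpha$. This contradicts \eqref{wedge}.

Suppose that $t_1>\psi(y_1)$. The vertical segment below $x_1$ lies in $\Omega$, so $x_1\in\Sigma$. As $\alpha\leq\varepsilon/2$, \eqref{wedge} shows that $x_1$ is not on another end. Since $0<t_1-\psi(y_1)\leq u(y_1)$, the point $y_1$ is interior to $A$ and $x_1$ is interior to $E$. Hence $\Sigma$ touches the graph of $\psi+u-\gamma$ from above at an interior point, contrary to Lemma \ref{sub}.
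\end{proof}

\begin{coro}\label{spread}
There is $c>0$ depending only on $n$ with the following property. Assume that \eqref{flat} holds on $\cl B_{4s}(y_0)$ and that $T>\ell$ on $\cl B_s(y_0)$, where $\alpha s\leq c\,\ell$ and $\ell\leq s$. Then $T>c\,\ell$ on $\cl B_{3s}(y_0)$.
\end{coro}

\begin{proof}
Apply Lemma \ref{comparison} to $u=\frac{\varepsilon\ell}{n}\big((|y-y_0|/s)^q-4^q\big)$ on $\{s\leq|y-y_0|\leq4s\}$.
\end{proof}

For $p\in S$, let $\sigma(p)=\dist(p,\cl D\setminus\Omega)$.

\begin{coro}\label{chain}
Let $O\subset S$ be open and nonempty and let $K\subset S$ be compact. There is $c>0$ independent of $\Sigma$ such that, if $\sigma\geq\ell$ on $O$, $\alpha\leq c\,\ell$, and $\ell\leq1$, then $\sigma\geq c\,\ell$ on $K$.
\end{coro}

\begin{proof}
Enlarge $K$ so that it is connected and meets $O$. Choose $s_0=4s$ so small that, at every $p\in K$, the graph over $T_pS$ gives a pair of the second kind satisfying \eqref{flat}, and that $S\cap B_{2s}(p)\subset O$ for some $p\in K$. If $\sigma\geq\ell$ on $S\cap B_{2s}(p)$, then $T\geq\ell$ on $\cl B_s(0)$. By Corollary \ref{spread}, $T>c\,\ell$ on $\cl B_{3s}(0)$, and so $\sigma\geq c'\ell$ on $S\cap B_{5s/2}(p)$. We may thus move $p$ by $s/2$. A bounded number of such steps covers $K$.
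\end{proof}

\section{A half-space property}

As in Appendix \ref{app:S}, let $S_R=S\cap\{|y|\leq R\}$ and let $I$ be the open interval of heights attained on $S$. In this section, we show that a thickness much larger than $\alpha$ expels $\Sigma$ from every compact subset of $\R^n\times I$.

\begin{prop}\label{halfspace}
Let $O\subset S$ be open and nonempty and let $K\subset\R^n\times I$ be compact. There is $M>2$ such that, if $M\alpha\leq1$ and $\sigma\geq M\alpha$ on $O$, then $K\cap\cl D\subset\Omega$.
\end{prop}

\begin{proof}
We will choose $R>4R_0$ large, and then $M$ large depending on $R$. The constants $c,\,c_1,\,c_2\in(0,1)$ depend on neither. Let
$$\ell=\min\big\{1,\,\min\nolimits_{S_{2R_0}}\sigma\big\}.$$
By Corollary \ref{chain}, $\ell\geq c\,M\alpha$. We may therefore apply Lemma \ref{comparison} on every end to $u=c\,\ell\,(|y|^q-(2R)^q)$ on $\{R_0\leq|y|\leq2R\}$. It follows that $S_{2R}\subset\Omega$. Since the ends are separated as in \eqref{gap}, it also follows that $\Sigma$ misses the sets
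\begin{equation}\label{bands}
\{R/2\leq|y|\leq3R/2,\ |t-\psi^j(y)|\leq c\,\ell R^q\},\qquad j=1,\dots,m.
\end{equation}

Let $L=c_1\ell R^{1/2}$. Since $\nabla\psi^j=O(|y|^{1-n})$, we can fix $c_1$ so that, for every horizontal vector $z$ with $|z|\leq L$, the boundary of $S_R+z$ lies in the sets \eqref{bands}. Also, $S_R+z$ misses $\partial\Sigma$, because $|y|>2R$ on $\partial\Sigma$. We claim that $\Sigma$ misses
$$Z=\bigcup_{|z|\leq L}(S_R+z).$$
If not, let $z$ have least norm such that $S_R+z$ meets $\Sigma$. Then $z\neq0$, and every common point is a one-sided interior contact. By the strong maximum principle, $\Sigma$ contains a component of $S_R+z$. That component has boundary points, which lie in \eqref{bands}. This contradiction proves the claim.

Fix a point in the interior of $S_{2R_0}$ with nonhorizontal tangent plane. Near this point, the map $(p,z)\mapsto p+z$ is a submersion. Hence, for all $p$ in a fixed neighborhood $O'$ of it, $Z$ contains the ball of radius $c\min\{L,1\}$ about $p$. For small $c$, this ball has connected intersection with $\cl D$. Thus $\sigma\geq c\min\{L,1\}$ on $O'$, and Corollary \ref{chain} gives
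$$\ell\geq c_2\min\{c_1\ell R^{1/2},1\}.$$
If $c_1c_2R^{1/2}>1$, this forces $\ell\geq c_2$ and $L\geq c_1c_2R^{1/2}$.

We may assume that $K$ is convex and meets $S$. For large $R$, the bound on $L$ gives $K\subset Z$. Every point of $K\cap\cl D$ is joined by a segment in $K\cap\cl D$ to a point of $K\cap S\subset\Omega$. This segment misses $\Sigma$ and therefore lies in $\Omega$.
\end{proof}

\section{Blowdown limits without stability}

We use the wetting region $W=\Omega\cap S$, the inward normal $N$, and the first variation formula \eqref{first} from Appendix \ref{app:cap}. In this section, we show that a large hypersurface without bridges satisfies the hypothesis of Proposition \ref{halfspace}.

Since $\Delta^\Sigma|y|^2\geq2(n-1)>0$, we have for every $s>0$ that
\begin{equation}\label{hull}
\text{on each component of $\Sigma\cap\{|y|>s\}$, the maximum of $|y|$ is attained on $S$.}
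\end{equation}

\begin{lem}\label{area}
Let $0<\delta<\delta'<1$. There is $C$ independent of $\Sigma$ such that the following holds for all large $r$. Let $S'$ be one end or the union of the two ends of a layer. Let $\Sigma'$ be the union of the components of $\Sigma\cap\{|y|>\delta r\}$ that meet $S'$. If $\Sigma'\cap S\subset S'\cap\{|y|\leq r\}$, then
$$\Sigma'\subset\{|y|\leq r,\ |t|\leq C\log r\}\qquad\text{and}\qquad|\Sigma'\cap\{|y|>\delta'r\}|\leq Cr^n.$$
\end{lem}

\begin{proof}
The bound on $|y|$ is \eqref{hull}. In a layer, the bound on $t$ follows from \eqref{expansion}. If $S'$ is exposed, say $S'=S^1$, we also apply the maximum principle to the harmonic function $t$ on $\Sigma\cap U\cap\{t>t_0\}$, with $U$ and $t_0$ as in Appendix \ref{app:S}. The boundary of this set lies in $S^1\cup\{t=t_0\}$.

Let $E$ be the region adjacent to $S'$. On $E\cap\{\delta r\leq|y|\leq2r,\ |t|\leq C\log r\}$, we construct $\varphi$ such that
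\begin{itemize}
\item[$\circ$] $\varphi=|y|^2/2+o(r^2)$, $|D\varphi|\leq Cr$, and $|D^2\varphi|\leq C$,
\item[$\circ$] the trace of $D^2\varphi$ over every hyperplane is at least $1/4$, and
\item[$\circ$] $D\varphi\cdot N\geq0$ on $S'$.
\end{itemize}
If $S'$ is one end, take $\varphi=|y|^2/2+rt$. If $S'$ consists of the graphs of $\psi^-<\psi^+$, let $\tau=\psi^+-\psi^-$, $\psi^0=(\psi^++\psi^-)/2$, and
$$\varphi=\tfrac12|y|^2+(t-\psi^0)\,y\cdot\nabla\psi^0+\tfrac q2\,(t-\psi^0)^2.$$
By \eqref{expansion}, the first property holds and $D^2\varphi=\operatorname{diag}(1,\dots,1,q)+o(1)$. This gives the second property because $n-1+q=1/2$. By \eqref{gap}, on the graph of $\psi^\pm$,
$$\pm D\varphi\cdot(\nabla\psi^\pm,-1)=\tfrac12\,(y\cdot\nabla\tau-q\,\tau)+O(\tau|y|^{2-2n})\geq\big(\tfrac14-o(1)\big)\,\tau .$$
This is the third property.

Let $\eta$ be smooth and nondecreasing, equal to $0$ near $(-\infty,\delta^2]$ and to $1$ near $[\delta'^2,\infty)$. The field $X=\eta(2\varphi/r^2)\,D\varphi$ satisfies $\dv_\Sigma X\geq\eta(2\varphi/r^2)/4$. Let $\chi$ be a cutoff between $|y|=r$ and $|y|=2r$. By \eqref{first} and the divergence theorem on the minimal hypersurface $S$,
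$$\tfrac14\,|\Sigma'\cap\{|y|>\delta'r\}|\leq\cos\alpha\int_{W\cap S'}\dv_S(\chi X)\leq Cr^n.\qedhere$$
\end{proof}

Fix $\delta\in(0,1/8)$ and an end $S^i$, and write $\psi=\psi^i$. We consider a sequence of minimal capillary hypersurfaces $\Sigma$, with the index suppressed, such that
\begin{equation}\label{setting}
\begin{aligned}
&\circ\quad r=\max\{|y|:(y,t)\in\partial\Sigma\cap S^i\}\to\infty\text{ and}\\
&\circ\quad\text{no path in $\Sigma\cap\{|y|>\delta r\}$ joins $S^i$ to another end.}
\end{aligned}
\end{equation}
Lemma \ref{area} applies with $S'=S^i$. Let $x_*\in\partial\Sigma\cap S^i$ be a point with $|y|=r$, and let $\Sigma''$ be the component of $\Sigma'\cap\{|y|>2\delta r\}$ that contains $x_*$.

\begin{lem}\label{high}
There is a point of $\cl\Sigma''$ at which $|y|=2\delta r$ and $t-\psi(y)\geq\frac34\,\varepsilon\,r\sin\alpha$. Moreover, $\alpha\to0$, and eventually $S^i\cap\{|y|>r\}$ is disjoint from $W$.
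\end{lem}

\begin{proof}
Consider $t-\psi(y)+\varepsilon\sin\alpha\,|y|$ on $\cl\Sigma''$. By Lemma \ref{sub}, it has no interior maximum. On $\partial\Sigma$, its derivative along the inward co-normal is at least $(1-\varepsilon)\sin\alpha>0$. So the maximum is attained where $|y|=2\delta r$. Comparison with the value at $x_*$ gives the first assertion. The height bound in Lemma \ref{area} then gives $\sin\alpha\leq Cr^{-1}\log r$.

At $x_*$, the outward co-normal $\bar\mu$ of $W$ is parallel to $\nabla^S|y|$, and $\mu\cdot D|y|\geq0$. Since $\alpha\to0$, \eqref{angles} shows that $\bar\mu$ is a positive multiple of $\nabla^S|y|$. Thus the connected set $S^i\cap\{|y|>r\}$, which misses $\partial\Sigma$, misses $W$.
\end{proof}

Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{lem}\label{density}
Uniformly for $p=(y_p,\psi(y_p))$ with $2\delta r\leq|y_p|\leq r$ and for $0<s\leq|y_p|/4$,
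$$|\Sigma'\cap B_s(p)|+\cos\alpha\,|(S^i\setminus W)\cap B_s(p)|\leq(1+o(1))\,\omega_ns^n.$$
\end{lem}

\begin{proof}
Rescale by $1/r$. Then $\psi\to0$ locally smoothly in $\{|y|>\delta\}$. In this set, let $V$ be the varifold given by $\Sigma'$ with weight $1$ and $S^i\setminus W$ with weight $\cos\alpha$. By \eqref{first}, the first variation of $V$ vanishes on compactly supported fields that are tangent to $S^i$.

By Lemma \ref{area}, every subsequence has a further subsequence along which $V$ converges to a varifold $V_\infty$ supported in $\{t=0\}$. Pushing fields forward by $(y,t)\mapsto(y,t+\psi(y))$, we see that the first variation of $V_\infty$ vanishes on fields tangent to $\{t=0\}$. The fields $\eta(x)\,t\,e_{n+1}$ show that almost every plane of $V_\infty$ is horizontal. Horizontal fields then show that the weight of $V_\infty$ has vanishing distributional gradient on the connected set $\{|y|>\delta\}\subset\R^n$. It is therefore a constant multiple of Lebesgue measure. By Lemma \ref{high}, this constant is $1$, as we see in $\{|y|>1\}$. This proves the assertion for $s=|y_p|/4$.

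For smaller $s$, we use the field
$$Y(x)=x-p+\big(\psi(y_p)-\psi(y)+\nabla\psi(y)\cdot(y-y_p)\big)\,e_{n+1},$$
which is tangent to $S^i$. It satisfies $Y=x-p+o(1)|x-p|^2$ and $DY=\operatorname{Id}+o(1)|x-p|$. Let $a(s)$ be the mass of $V$ in $B_s(p)$. Testing with radial cutoffs of $Y$ gives
$$(n-o(1)\,s)\,a(s)\leq(1+o(1)\,s)\,s\,a'(s)$$
in the sense of distributions. Hence $e^{o(1)s}s^{-n}a(s)$ is nondecreasing.
\end{proof}

\begin{prop}\label{thick}
Given $M>1$, there is $\delta\in(0,1/8)$ such that, along every sequence satisfying \eqref{setting}, eventually $M\alpha\leq1$ and $\sigma\geq M\alpha$ on $O^i=S^i\cap\{2R_0<|y|<3R_0\}$.
\end{prop}

\begin{proof}
Let $\Lambda=\varepsilon/\delta$, which we take to be large. The constants $c>0$ in this proof depend only on $n$. On $\cl\Sigma''$, let
$$\rho(x)=\min\{\dist(x,\partial\Sigma\cap S^i),\,|y|/8\}.$$
The function $t-\psi(y)-\Lambda\alpha\rho(x)$ is negative at points close to $x_*$ in the co-normal direction, provided that $\Lambda>2$. It is positive at the point given by Lemma \ref{high}, where $\Lambda\alpha\rho\leq\varepsilon\alpha r/4$. Since the interior of $\Sigma''$ is connected, it contains a point $x_0=(y_0,t_0')$ with
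$$t_0'-\psi(y_0)=\Lambda\alpha\rho_0,\qquad\text{where }\rho_0=\rho(x_0)>0.$$

Translate $x_0$ to the origin and rescale by $1/\rho_0$. Then $S^i$ converges to $\{t=0\}$, and $\Sigma'$ has no boundary in $B_1(0)$. Apply Lemma \ref{density} at the point of $S^i$ below $x_0$. Since $|\Sigma'\cap B_1(0)|\geq\omega_n$ by the monotonicity formula, we obtain
$$|\Sigma'\cap B_1(0)|\to\omega_n\qquad\text{and}\qquad|(S^i\setminus W)\cap B_1(0)|\to0.$$
By the monotonicity formula and Allard's theorem \cite{Allard}, minimal hypersurfaces through $0$ without boundary in $B_1(0)$ whose areas tend to $\omega_n$ subconverge to a flat disk, locally smoothly and with multiplicity one. Here the disk is horizontal, because $\Sigma'$ lies above $S^i$. Thus $\Sigma'\cap\{|y|<2/3,\ |t|<1/2\}$ is a single graph. The part of $S^i$ below this graph misses $\partial\Sigma$, so it lies in $W$. The difference of the two graph functions is a positive solution of a linear uniformly elliptic equation. By Harnack's inequality, it exceeds $c\,\Lambda\alpha$ on $\{|y|\leq1/2\}$.

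We return to the original scale and check that no part of $\Sigma\setminus\Sigma'$ passes between the two graphs. Every loop in $H=\{|y|>\delta r,\ t\geq\psi(y)\}$ can be translated upward until it misses $\Sigma'$. Hence each point of $H\setminus\Sigma'$ is \emph{even} or \emph{odd}, according to the number of transverse crossings of $\Sigma'$ along a path to large heights. A point of $S^i\cap H\setminus\Sigma'$ is odd exactly when it lies in $W$, since both properties change across $\partial\Sigma$ and neither holds for $|y|>r$. So the region between the two graphs is odd. By \eqref{hull}, a component of $\Sigma\cap E^i\cap\{|y|>\delta r\}$ that is not in $\Sigma'$ reaches the other end of the layer. That end lies above $\Sigma'$, so the component is even. It follows that the region between the graphs lies in $\Omega$, and
$$T>c\,\Lambda\alpha\rho_0\qquad\text{on }\cl B_{\rho_0/2}(y_0).$$

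Since $\Lambda$ is large and $\Lambda\alpha\to0$, Corollary \ref{spread} gives $T>0$ on $\cl B_{3\rho_0/2}(y_0)$. Hence $\dist(x_0,\partial\Sigma\cap S^i)>\rho_0$, which means that $\rho_0=|y_0|/8$. We now apply Corollary \ref{spread} repeatedly, with centers on the sphere $\{|y|=|y_0|\}$. After a number of steps that depends only on $n$, we find that $T>c\,\Lambda\alpha|y_0|$ on this sphere. By Lemma \ref{comparison},
$$T>c\,\Lambda\alpha\,(|y|-R_0)\qquad\text{on }\{R_0\leq|y|\leq|y_0|\}.$$
Thus $\sigma\geq c'\Lambda\alpha$ on $O^i$, where $c'>0$ depends only on $S$. It remains to choose $\delta$ so that $c'\Lambda\geq M$.
\end{proof}

\section{Tilt estimates}

In this section, $\Sigma$ is stable with fixed boundary. We estimate its tilt in all dimensions and use the estimate to exclude bridges. Let $J=\Delta+|h|^2$ be the Jacobi operator of $\Sigma$.

If $F$ is Lipschitz and vanishes on $\partial\Sigma$, and $\zeta$ is positive and superharmonic near the support of $F$, then $\int\nabla\zeta\cdot\nabla(F^2/\zeta)\geq0$. This gives Hardy's inequality
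\begin{equation}\label{hardy}
\int_\Sigma\frac{|\nabla\zeta|^2}{\zeta^2}\,F^2\leq4\int_\Sigma|\nabla F|^2.
\end{equation}

The next lemma adapts an argument from \cite{Bellettini}.

\begin{lem}\label{tilt}
Let $\xi$ be a unit vector field on an open set $G\subset\R^{n+1}$ with $|D\xi|+|D^2\xi|\leq\Lambda$. Let $\Sigma'$ be a union of components of $\Sigma\cap G$ and let $g=(1-(\nu\cdot\xi)^2)^{1/2}$. Assume that $g\leq\gamma$ on $\Sigma'\cap\partial\Sigma$, where $0<\gamma\leq3/(4n)$. Then, for all $\eta\in C^1_c(G)$,
\begin{equation}\label{cacc}
\int_{\Sigma'}|\nabla((g-\gamma)_+\eta)|^2\leq C(n,\Lambda)\int_{\Sigma'\cap\{g>\gamma\}}(\eta^2+|\nabla\eta|^2).
\end{equation}
Moreover, given a compact set $K\subset G$ and $\gamma<\gamma'\leq3/(4n)$, there is $a>0$ depending only on $n$, $\Lambda$, $K$, $G$, and $\gamma'-\gamma$ such that $|\Sigma'\cap\{g>\gamma\}|\leq a$ implies $g\leq\gamma'$ on $\Sigma'\cap K$.
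\end{lem}

\begin{proof}
Let $w=\nu\cdot\xi$. Since $h$ is trace-free, $D\xi\perp\xi$, and $\Delta\nu=-|h|^2\nu$,
$$|\nabla w|\leq g\,\big((1-1/n)^{1/2}|h|+C\big)\qquad\text{and}\qquad|Jw|\leq C(1+|h|).$$
Hence, where $g>0$,
$$g\,\Delta g=-w\,\Delta w-g^{-2}|\nabla w|^2\geq(1/n-g^2)\,|h|^2-C(1+|h|).$$
Let $f=(g-\gamma)_+$. Where $g>\gamma$, we obtain
$$f\,Jf\geq\frac fg\Big(\Big(\frac1n-\gamma g\Big)|h|^2-C(1+|h|)\Big)\geq\frac{1}{8n}\,f^2|h|^2-C,$$
using that $f^2\leq f/g\leq1$. The function $f\eta$, extended by zero, vanishes on $\partial\Sigma$. Thus
$$0\leq Q(f\eta)=\int_{\{g>\gamma\}}\big(f^2|\nabla\eta|^2-\eta^2f\,Jf\big).$$
So both $Q(f\eta)$ and $\int|h|^2f^2\eta^2$ are bounded by the right side of \eqref{cacc}. Their sum is the left side.

Choose $\varrho>0$ so that the $3\varrho$-neighborhood of $K$ lies in $G$. Let $G_j$ be the $(1+2^{-j})\varrho$-neighborhood of $K$, $\gamma_j=\gamma'-2^{-j}(\gamma'-\gamma)$, and $a_j=|\Sigma'\cap G_j\cap\{g>\gamma_j\}|$. Let $F=(g-\gamma_j)_+\eta$, where $\eta$ is a cutoff between $G_{j+1}$ and $G_j$. The Michael--Simon inequality \cite{MS} states that $\|F\|_{L^{n/(n-1)}}\leq C(n)\int|\nabla F|$, since $\Sigma$ is minimal and $F=0$ on $\partial\Sigma$. By \eqref{cacc} and the Cauchy--Schwarz inequality, $\int|\nabla F|\leq C\,2^ja_j$. Therefore
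$$a_{j+1}^{(n-1)/n}\leq C\,4^ja_j.$$
If $a_0$ is small, then $a_j\to0$, which gives the second assertion.
\end{proof}

\begin{prop}\label{nobridge}
Let $\delta\in(0,1)$. If $\sin\alpha\leq1/(2n)$ and $r=\max_\Sigma|y|$ is sufficiently large depending on $S$ and $\delta$, then $\Sigma\cap\{|y|>\delta r\}$ contains no bridge.
\end{prop}

\begin{proof}
A bridge would lie in a layer $E$. Rescale by $1/r$, and let $\Sigma'=\Sigma\cap E\cap\{|y|>\delta/2\}$. By Lemma \ref{area}, $|\Sigma'|\leq C$ and $|t|\leq\beta$ on $\Sigma'$, where $\beta=Cr^{-1}\log r$. Let $\xi=e_{n+1}$, so that $g=|\nabla t|$. Fix $1/(2n)<\gamma_1<\gamma_2<3/(4n)$. For large $r$, we have $g\leq\gamma_1$ on $\Sigma'\cap\partial\Sigma$.

Apply \eqref{hardy} with $\zeta=t+2\beta$ and $F=(g-\gamma_1)_+\eta$, where $\eta$ is a cutoff between $|y|=\delta/2$ and $|y|=3\delta/4$. With \eqref{cacc}, this gives
$$|\Sigma'\cap\{|y|>3\delta/4,\ g>\gamma_2\}|\leq C\beta^2.$$
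By Lemma \ref{tilt}, $g<1$ on $\Sigma'\cap\{|y|\geq\delta\}$ for large $r$. So $\nu\cdot e_{n+1}$ has no zero there. By \eqref{angles}, it is positive on the lower end of $E$ and negative on the upper end.
\end{proof}

\section{Bounded tangential limits}

In this section, we consider a sequence of minimal capillary hypersurfaces $\Sigma$ that are stable with fixed boundary, lie in a fixed ball, and satisfy $\alpha\to0$. We show that they are eventually graphs over $S$ and not stable. Constants are independent of the suppressed index.

Let $d$ be the signed distance to $S$, positive in $D$, and let $\Pi$ be the nearest point projection. Fix $d_0>0$ such that, near the ball, $d$ is smooth with bounded derivatives on $\{|d|<3d_0\}$. We use Lemma \ref{tilt} with $\xi=Dd$. Then $g=|\nabla d|$, and $g=\sin\alpha$ on $\partial\Sigma$.

The principal curvatures $k_j$ of $S$ sum to zero, so the Euclidean Laplacian of $d$ is $-\sum_jk_j^2d/(1-k_jd)$. Since $D^2d(Dd,\cdot)=0$, we have $D^2d(\nu,\nu)=O(g^2)$. Hence, on $\Sigma\cap\{d<3d_0\}$,
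\begin{equation}\label{lapd}
\Delta d=-|h(S)\circ\Pi|^2\,d+O(d^2+g^2)\qquad\text{and}\qquad\Delta d\leq C_0\,g^2.
\end{equation}

\begin{lem}\label{close}
We have $\sup_\Sigma d\to0$ and $\sup_\Sigma g\to0$.
\end{lem}

\begin{proof}
Let $\Phi=\sin\alpha\,|\partial\Sigma|$. Define $\chi$ by $\chi(0)=0$ and $\chi'(s)=e^{-C_0s}(2d_0-s)_+$. By \eqref{lapd}, the $C^{1,1}$ function $\chi(d)$ is superharmonic on $\Sigma$, and $\Delta\chi(d)\leq-e^{-C_0d}g^2$ where $d<2d_0$. Integration gives
\begin{equation}\label{excess}
\int_{\{d<2d_0\}}g^2\leq C\,\Phi.
\end{equation}
Let $f=(g-\sin\alpha)_+$. We use \eqref{cacc} and \eqref{hardy} with $\zeta=\chi(d)+s$ and let $s\searrow0$. This gives $\int_{\{d<d_0\}}(fg/d)^2\leq C|\Sigma|$, and hence
\begin{equation}\label{weighted}
\int_{\{d<d_0\}}\frac{fg}{d}\leq C\,|\Sigma|.
\end{equation}
For $0<s<d_0$, apply the divergence theorem to $(1-d/s)_+\nabla d$. By \eqref{lapd} and since $g^2\leq fg+\alpha$,
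$$\Phi=\frac1s\int_{\{d<s\}}g^2-\int_\Sigma(1-d/s)_+\Delta d\leq\frac Cs\int_{\{d<s\}}fg+C\Big(\frac\alpha s+s\Big)|\Sigma|.$$
Integrating against $ds/s$ over $(\alpha,d_0)$ and using \eqref{weighted}, we obtain
$$\Phi\,\log(d_0/\alpha)\leq C\,|\Sigma|.$$
On the other hand, \eqref{first} with $X=x$ gives $n|\Sigma|\leq C+C\,\Phi$. Here $\int_{\partial\Sigma}x\cdot\bar\mu$ is bounded by the divergence theorem on $W$, applied to a fixed cutoff of $x$. It follows that $|\Sigma|\leq C$ and $\Phi\to0$. By \eqref{excess}, $g\to0$ in $L^2(\Sigma\cap\{d<2d_0\})$.

Fix $s\in(0,d_0)$. Apply \eqref{first} to $X=\eta(d)\,x$, where $\eta\geq0$ vanishes near $0$ and equals $1$ on $[s,\infty)$. This gives $|\Sigma\cap\{d\geq s\}|\to0$. By the monotonicity formula, $d\leq2s$ on $\Sigma$ eventually. Finally, $|\{g>\gamma\}|\to0$ for every $\gamma>0$, so that $\sup g\to0$ by Lemma \ref{tilt}.
\end{proof}

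\begin{prop}\label{graph}
Eventually, $\Sigma=\{p+u(p)N(p):p\in\cl W\}$ with $0\leq u\leq C\alpha$ and $|\nabla u|\leq C\alpha$.
\end{prop}

\begin{proof}
By Lemma \ref{close}, $\Pi:\Sigma\to S$ is an immersion. It is the identity on $\partial\Sigma$ and maps a collar of $\partial\Sigma$ into $\cl W$. Hence $\#(\Sigma\cap\Pi^{-1}(p))-1_W(p)$ is locally constant on $S\setminus\partial\Sigma$ and does not jump across $\partial\Sigma$. It is therefore constant. It is nonnegative outside $W$ and nonpositive near infinity, so it vanishes. Thus $\Sigma$ is the graph of a function $u$ over $\cl W$, which is small in $C^1$. On $\partial W$, $u=0$ and $|\nabla u|=\tan\alpha$.

Since both $S$ and $\Sigma$ are minimal, $u$ is a positive solution in $W$ of a linear equation $a^{jk}\nabla^2_{jk}u+b^j\nabla_ju+c\,u=0$. The coefficients are bounded, and $a^{jk}$ is uniformly close to the inverse metric. Let $p\in W$ and $s=\dist_S(p,\partial W)$, and fix a small $s_1>0$. If $s\leq s_1$, Harnack's inequality gives $u\geq u(p)/C$ on the intrinsic ball of radius $s/2$ about $p$. Hopf's barrier then gives $|\nabla u|\geq u(p)/(Cs)$ at a nearest point of $\partial W$. So $u(p)\leq C\alpha s$. If $s>s_1$, the same bound follows from Harnack's inequality along a shortest path to $\partial W$, whose length is bounded. The interior gradient estimate on the ball of radius $\min\{s,s_1\}/2$ now gives $|\nabla u(p)|\leq C\alpha$.
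\end{proof}

\begin{prop}\label{unstable}
Eventually, $\Sigma$ is not stable.
\end{prop}

\begin{proof}
Suppose that $Q\geq0$. By Proposition \ref{graph} and \eqref{lapd}, $d+g+|\Delta d|\leq C\alpha$. For a function that vanishes on the boundary, Reilly's formula \cite{Reilly} reads
$$\int_\Sigma\big((\Delta d)^2-|\nabla^2d|^2-\operatorname{Ric}(\nabla d,\nabla d)\big)=\int_{\partial\Sigma}\kappa\,(\partial_\mu d)^2.$$
Here $-\operatorname{Ric}(\nabla d,\nabla d)\leq g^2|h|^2$. Moreover,
\begin{equation}\label{hess}
(\nu\cdot Dd)\,h=D^2d|_{T\Sigma}-\nabla^2d,
\end{equation}
so that $|h|\leq C(1+|\nabla^2d|)$. Therefore
$$\sin^2\alpha\int_{\partial\Sigma}\kappa+\frac12\int_\Sigma|\nabla^2d|^2\leq C\alpha^2|\Sigma|.$$
Since $0\leq Q(1)\leq\int_{\partial\Sigma}\kappa$, it follows that
$$Q(1)\leq C\,|\Sigma|\qquad\text{and}\qquad\int_\Sigma|\nabla^2d|^2\leq C\alpha^2|\Sigma|.$$
By \eqref{lapd} and \eqref{hess}, $|Jd|\leq C\alpha\,(\alpha+|\nabla^2d|+|\nabla^2d|^2)$. Hence $\int_\Sigma|Jd|\leq C\alpha^2|\Sigma|$, and
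$$Q(d)=-\int_\Sigma d\,Jd\leq C\alpha^3|\Sigma|.$$
Since $n|\Sigma|=\int_{\partial\Sigma}x\cdot\mu\leq C|\partial\Sigma|$, the bilinear form of $Q$ satisfies
$$-Q(d,1)=\sin\alpha\,|\partial\Sigma|+\int_\Sigma Jd\geq\frac\alpha C\,|\Sigma|.$$
The inequality $Q(d,1)^2\leq Q(d)\,Q(1)$ now gives $\alpha^2\leq C\alpha^3$, which is false for small $\alpha$.
\end{proof}

\section{Linear analysis on an exposed end}\label{sec:linear}

We use the function $\Gamma$ and the expansion \eqref{expansion} from Appendix \ref{app:S}. In this section, $S^1$ is exposed, $a=a^1$, and $b=b^1>0$; an exposed $S^m$ is treated by reflection. As in \cite{EK}, we obtain the leaves by perturbing round disks.

For large $\rho$ and $1/2\leq|z|\leq2$, let
$$\psi_\rho(z)=\rho^{n-2}\big(\psi^1(\rho z)-a-b\,\Gamma(\rho)\big)\qquad\text{and}\qquad\psi_\infty(z)=b\,\big(\Gamma(|z|)-\Gamma(1)\big).$$
Both $\psi_\rho-\psi_\infty$ and $\rho\,\partial_\rho\psi_\rho$ are $O(1/\rho)$ in every $C^k$. Let $B\subset\R^n$ be the closed unit ball. For small $\phi\in C^{2,1/2}(\partial B)$, extended harmonically, let $B_\phi$ be the image of $B$ under $z\mapsto(1+\phi(z))z$. We use this map to identify functions on $B_\phi$ with functions on $B$.

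\begin{prop}\label{IFT}
For large $\rho$, there are $v_\rho\in C^{2,1/2}(B)$ and $\phi_\rho\in C^{2,1/2}(\partial B)$ such that the graph $\Sigma_\rho$ of
$$u_\rho(y)=a+b\,\Gamma(\rho)+\rho^{2-n}\,v_\rho(y/\rho),\qquad y\in\rho\,B_{\phi_\rho},$$
is minimal and meets $S^1$ along its boundary at the angle $\alpha_\rho=\arctan(b\rho^{1-n})$. The norms of $(v_\rho,\phi_\rho)$ and $\rho\,\partial_\rho(v_\rho,\phi_\rho)$ are $O(1/\rho)$.
\end{prop}

\begin{proof}
With $s=\rho^{1-n}$ and $\psi=\psi_\rho$, we have to solve
$$\Delta v-s^2\,\frac{\nabla^2v(\nabla v,\nabla v)}{1+s^2|\nabla v|^2}=0\quad\text{in }B_\phi$$
together with
$$v-\psi=0\quad\text{and}\quad\frac{\big(|\nabla\psi-\nabla v|^2+s^2|\nabla\psi\wedge\nabla v|^2\big)^{1/2}}{1+s^2\,\nabla\psi\cdot\nabla v}-b=0\quad\text{on }\partial B_\phi.$$
The left sides define a $C^1$ map of $(v,\phi,s,\psi)$, with $\psi\in C^5$, into $C^{0,1/2}(B)\times C^{2,1/2}(\partial B)\times C^{1,1/2}(\partial B)$. It vanishes at $(0,0,0,\psi_\infty)$, where its derivative in the first two variables is
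$$(v,\phi)\mapsto\big(\Delta v,\ v-b\,\phi,\ -z\cdot\nabla v-(n-1)\,b\,\phi\big).$$
Eliminating $\phi$ leaves the Laplacian with the boundary operator $z\cdot\nabla v+(n-1)v$. This Robin problem is uniquely solvable \cite[Theorem 6.31]{GT}. The implicit function theorem gives the assertions.
\end{proof}

Each $\Sigma_\rho$ is smooth by elliptic regularity. The same argument in $C^{k,1/2}$ and local uniqueness show that $(v_\rho,\phi_\rho)\to0$ in every $C^k$.

\section{Proof of Theorems \ref{T1}, \ref{T2}, \ref{T3}, and \ref{T4}}

We keep the notation of Section \ref{sec:linear} and of Appendix \ref{app:S}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\rho\geq\rho_0$ with $\rho_0$ large. Where $|y|\geq\rho/2$, the function $u_\rho-\psi^1$ is radially strictly decreasing, and it vanishes on the boundary. Where $|y|\leq\rho/2$, $u_\rho$ exceeds $\max_{|y|=\rho/2}\psi^1$, which is the largest height on $S_{\rho/2}$. Hence $\Sigma_\rho\subset U$ and $\Sigma_\rho\cap S=\partial\Sigma_\rho$. The disk $\Sigma_\rho$ separates the part of $U$ above and beyond it from the rest $\Omega_\rho$ of $\cl D$. The dihedral angle of $\Omega_\rho$ is $\alpha_\rho$, which decreases strictly to $0$. We set $\Sigma^1(\pi-\alpha_\rho)=\Sigma_\rho$.

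By Proposition \ref{IFT}, the domains $\rho B_{\phi_\rho}$ expand with positive speed and
$$\partial_\rho u_\rho=\rho^{1-n}\,(b+O(1/\rho))>0.$$
Moreover, $u_\rho(y)\to\sup I$ for every $y$. So the disks $\Sigma_\rho$ foliate
$$F^1=\big(U\cap(\R^n\times I)\big)\setminus\Omega_{\rho_0}.$$
Finally, $\rho^{-1}\Sigma_\rho$ converges smoothly to $B\times\{0\}$. Its form \eqref{Q} converges to $\int_B|\nabla f|^2+(n-1)\int_{\partial B}f^2$, which is coercive on $H^1(B)$. Thus $\Sigma_\rho$ is stable for large $\rho$.
\end{proof}

\begin{lem}\label{slide}
There is a compact set $K\subset\R^n\times I$ such that every minimal capillary hypersurface with $K\cap\cl D\subset\Omega$ and $\alpha\leq\pi/4$ is standard.
\end{lem}

\begin{proof}
Let $R_1$ be large. We choose $K$ to contain the first leaf $\Sigma_{\rho_0}$ of each exposed end, the part of each layer where $|y|\leq R_1$, and all points of $\cl D\cap(\R^n\times I)$ that lie neither in a layer nor in a foliated set $F^i$. By the convex hull property, $\Sigma\subset\R^n\times I$.

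Suppose that $\Sigma$ meets a layer $E$. The function $\Psi=|y|^2-n\,t^2$ attains its minimum over $E\setminus\Omega$ at a point $x_1$ where $|y|>R_1$. There, $D\Psi$ is almost horizontal. So $\Psi$ decreases along some curve in $E$ from $x_1$, and if $x_1\in S$ we can take this curve to leave $S$ at the angle $\pi/3$. The curve lies in $\cl\Omega$. By \eqref{wedge}, $x_1$ is an interior point of $\Sigma$. Since $\nu(x_1)$ is parallel to $D\Psi$, $|\nabla t|$ is close to $1$ at $x_1$, and
$$\Delta^\Sigma\Psi=2n-2(n+1)|\nabla t|^2<0.$$
This is impossible at a minimum. Thus $\Sigma$ lies in the foliated sets.

Assume that $\Sigma$ meets $F^1$, say. Let $\rho_-\leq\rho_+$ be the least and the greatest $\rho$ for which $\Sigma$ meets $\Sigma_\rho$. Then $\rho_->\rho_0$. The leaves $\Sigma_{\rho_\pm}$ touch $\Sigma$ from one side. If this happens at an interior point, then $\Sigma$ contains the leaf by the strong maximum principle. So each of the two leaves has a boundary point in common with $\Sigma$. The leaves with $\rho<\rho_-$ lie in $\Omega$, whence $\alpha_{\rho_-}\leq\alpha$ by \eqref{wedge}. Since $\Sigma\subset\cl\Omega_{\rho_+}$, we likewise have $\alpha\leq\alpha_{\rho_+}$. As $\alpha_\rho$ is strictly decreasing, $\rho_-=\rho_+$. Hence $\Sigma\cap F^1=\Sigma^1(\theta)$.
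\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $K$ from Lemma \ref{slide}. For each end $S^i$, take $M$ from Proposition \ref{halfspace} with $O=O^i$, and then $\delta$ from Proposition \ref{thick}. By these three results, the members of any sequence satisfying \eqref{setting} are eventually standard. This gives $\lambda$, and we use the smallest of the finitely many $\delta$. If $S^i$ is exposed and $\delta r>R_0$, the second condition in \eqref{setting} holds automatically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{hull}, $r=\max_\Sigma|y|$ is attained on $\partial\Sigma$. If $r$ is large, then $\Sigma$ is standard by Proposition \ref{nobridge} and Theorem \ref{T2}. Otherwise, $\Sigma$ lies in the convex hull of a fixed compact part of $S$. The last assertion follows from Proposition \ref{graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Combine Theorem \ref{T3} with Proposition \ref{unstable}.
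\end{proof}

\appendix

\section{Minimal hypersurfaces with finite total curvature}\label{app:S}

Let $\Gamma(s)=\log s$ if $n=2$ and $\Gamma(s)=-s^{2-n}/(n-2)$ if $n\geq3$. We use finite total curvature only through the known fact that $S$ is regular at infinity; see \cite{Schoen} and, for $n\geq3$, also \cite{Anderson,Tysk}. This means the following. After a rotation, each $S_R=S\cap\{|y|\leq R\}$ is compact, and for some $R_0>1$ the set $S\cap\{|y|\geq R_0\}$ is the union of the graphs $S^i$ of functions $\psi^1>\dots>\psi^m$ with
\begin{equation}\label{expansion}
\psi^i(y)=a^i+b^i\,\Gamma(|y|)+O(|y|^{1-n}).
\end{equation}
By elliptic estimates, the derivatives of order $j$ of the remainder are $O(|y|^{1-n-j})$. We increase $R_0$ so that $|\nabla\psi^i|+|y|\,|\nabla^2\psi^i|\leq\varepsilon$.

Let $\tilde\psi>\psi$ be two solutions of the minimal surface equation of this form. For a small $c>0$, compare $\tilde\psi$ with the subsolution $\psi+c\,(|y|^q-R^q)$ from Lemma \ref{sub} and let $R\to\infty$. This gives $\tilde\psi-\psi\geq c\,|y|^q$. As $q>1-n$, the two solutions have different pairs $(a,b)$. Consequently, $\tau=\psi^i-\psi^{i+1}$ satisfies
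\begin{equation}\label{gap}
\tau\geq c\,|y|^{2-n}\qquad\text{and}\qquad y\cdot\nabla\tau\geq-(n-2+o(1))\,\tau\quad\text{as }|y|\to\infty.
\end{equation}
By the strong maximum principle, the heights attained on $S$ form the open interval $I$ between the limits of $\psi^m$ and $\psi^1$ at infinity. We have $b^1>0$. This is clear if $\sup I=\infty$, and otherwise follows from the comparison above with $\tilde\psi=\sup I$ and $\psi=\psi^1$. Likewise, $b^m<0$.

Let $E^i$ be the component of $\cl D\cap\{|y|\geq R_0\}$ that contains $S^i$. If $S^i$ is exposed, then $E^i$ contains no other end. Otherwise, $E^i$ is the region between two consecutive ends, and we call it a layer. If $S^1$ is exposed, we let $t_0$ be the largest height on $S_{R_0}$ and $U=E^1\cup\{|y|\leq R_0,\ t>t_0\}$.

\section{Minimal capillary hypersurfaces}\label{app:cap}

As in \cite{EK}, capillary hypersurfaces are required to separate. Thus $\Sigma\subset\cl D$ is a nonempty, compact, smooth, embedded minimal hypersurface that meets $S$ transversely and exactly along $\partial\Sigma$. It is the relative boundary of a relatively open set $\Omega\subset\cl D$, possibly unbounded, which lies locally on one side of $\Sigma$ and has dihedral angle $\alpha\in(0,\pi/2]$ along $\partial\Sigma$. In particular,
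\begin{equation}\label{wedge}
\text{a regular curve in $\cl\Omega$ that starts on $\partial\Sigma$ leaves $S$ at an angle of at most $\alpha$.}
\end{equation}

Let $W=\Omega\cap S$. Let $N$ be the unit normal of $S$ pointing into $D$ and $\nu$ that of $\Sigma$ pointing out of $\Omega$. Let $\mu$ and $\bar\mu$ be the outward co-normals of $\Sigma$ and $W$. On $\partial\Sigma$,
\begin{equation}\label{angles}
\nu=\cos\alpha\,N+\sin\alpha\,\bar\mu\qquad\text{and}\qquad\mu=\cos\alpha\,\bar\mu-\sin\alpha\,N.
\end{equation}
Hence, for every vector field $X$ along $\Sigma$,
\begin{equation}\label{first}
\int_\Sigma\dv_\Sigma X=\cos\alpha\int_{\partial\Sigma}X\cdot\bar\mu-\sin\alpha\int_{\partial\Sigma}X\cdot N.
\end{equation}

We take $h=D\nu$ and $h(S)=-DN$. In the second variation of the free energy \cite{RS}, the coefficient of $f^2$ on $\partial\Sigma$ is $-\big(h(S)(\bar\mu,\bar\mu)+\cos\alpha\,h(\mu,\mu)\big)/\sin\alpha$. Take the divergence of $N=\cos\alpha\,\nu-\sin\alpha\,\mu$ along $\partial\Sigma$. As $S$ and $\Sigma$ are minimal, this shows that the coefficient equals $\kappa=\dv_{\partial\Sigma}\mu$, as stated in \eqref{Q}.

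\section{Weakly stable annuli outside the catenoid}\label{app:bands}

We verify Remark \ref{sharp}. Catenoid bands also appear in \cite[Remark 4]{EK} and in \cite{LX}. Let $n=2$ and $D=\{|y|>\cosh t\}$. The function $\cosh(s)/s$ on $(0,\infty)$ has a single critical point $s_*$, a minimum, where $s_*\tanh s_*=1$. Given $s_1\in(0,s_*)$, let $t_1>s_*$ satisfy $\cosh(t_1)/t_1=\cosh(s_1)/s_1$, and let $a=t_1/s_1$. Since $\cosh(as)/\cosh s$ increases with $|s|$ and equals $a$ at $s_1$, the band
$$(s,\phi)\mapsto a\,(\cosh s\cos\phi,\ \cosh s\sin\phi,\ s),\qquad|s|\leq s_1,$$
is a minimal capillary surface in $\cl D$. Its angle is $\alpha=\arctan\sinh t_1-\arctan\sinh s_1$. As $s_1\nearrow s_*$, the bands stay bounded and $\alpha\to0$. As $s_1\searrow0$, they diverge and $\alpha\to\pi/2$.

In these coordinates,
$$Q(f)=\iint\big(f_s^2+f_\phi^2-2\operatorname{sech}^2(s)\,f^2\big)\,ds\,d\phi+\tanh s_1\int\big(f(s_1,\phi)^2+f(-s_1,\phi)^2\big)\,d\phi.$$
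We expand $f$ in Fourier modes in $\phi$. The positive function $\operatorname{sech}s$ solves the Euler--Lagrange equation of the first mode, including the boundary condition. So $Q\geq0$ on all nonzero modes. We split the zero mode into its odd and even parts in $s$. On odd functions, $Q\geq0$ because the Jacobi field $w=\tanh s$ is positive on $(0,s_1]$ and $w'+\tanh(s_1)\,w>0$ at $s_1$. If $\int_{\partial\Sigma}f=0$, the even part vanishes at $\pm s_1$. It then contributes a nonnegative amount, because the Jacobi field $1-s\tanh s$ is positive on $[-s_1,s_1]$. Thus the bands are weakly stable.

\end{document}
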